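\documentclass[10pt]{article}
\usepackage[british]{babel}
\usepackage{fullpage,enumitem,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nib}[1]{\medskip\noindent{\bf #1}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\newcommand{\ovl}{\mathrm{ov}}

\title{Forbidding almost any induced subgraph: typical structure\\ and the exact Tur\'an density for two weighted colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $p \in (0,1)$ with $p\ne 1/2$. We show that for almost every graph $H$, the random graph $G_{n,p}$ conditioned on having no induced $H$ is with high probability close to a $(\chi(H)-1)$-partite graph if $p<1/2$, and to the complement of a $(\chi(\ov H)-1)$-partite graph if $p>1/2$. The same holds when the number of edges is prescribed. For every fixed $p$, including $1/2$, we also find the exact value of the associated Tur\'an density for two weighted colours, or equivalently of the edit distance function, for almost every $H$. The main ingredient is that a random graph $H$ can be partitioned into exactly $\chi(H)$ cliques and independent sets in almost any prescribed proportion. In particular, the Pr\"omel--Steger colouring number of almost every $H$ equals $\max\{\chi(H),\chi(\ov H)\}-1$.
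\end{abstract}

\section{Introduction}

When a graph $H$ is forbidden as a subgraph, one parameter governs the dense theory. The chromatic number $\chi(H)$ determines the Tur\'an density, by the Erd\H{o}s--Stone--Simonovits theorem, and the number of $H$-free graphs up to a factor $2^{o(n^2)}$, by a theorem of Erd\H{o}s, Frankl and R\"odl \cite{EFR}.

The induced theory is much less tidy. Call a graph \emph{$H$-ifree} if it has no induced copy of $H$. Say that $H$ is \emph{$(a,b)$-colourable} if $V(H)$ can be partitioned into $a$ independent sets and $b$ cliques, possibly empty. The \emph{colouring number} $\chi_c(H)$ is the largest $a+b$ such that $H$ is not $(a,b)$-colourable. Pr\"omel and Steger \cite{PS} showed that there are $2^{(1-1/\chi_c(H)+o(1))\binom n2}$ $H$-ifree graphs on $[n]$, and Alon, Balogh, Bollob\'as and Morris \cite{ABBM} gave a rough description of almost all of them.

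Now let $G_{n,p}[H]$ be $G_{n,p}$ conditioned on being $H$-ifree. By work of Bollob\'as and Thomason \cite{BT} and Marchant and Thomason \cite{MT}, for $p\ne1/2$ this model is governed by an optimisation over coloured `types' of unbounded size, which is difficult even for $H=K_{3,3}$. Accordingly, its typical structure has been studied one family at a time. Keevash and Lochet \cite{KL} treated the eyes $K_{a+b}\sm K_b$ with $a,b\ge2$. They proved that $G_{n,p}[H]$ is then close to one of the two obvious constructions: a $(\chi(H)-1)$-partite graph, or the complement of a $(\chi(\ov H)-1)$-partite graph. They anticipated further simple examples, and raised the corresponding problem with a prescribed number of edges. See van der Poel \cite{vdP} for recent results on stars and $C_4$, and for further references.

We show that the behaviour of eyes is the behaviour of almost all graphs. Throughout, we write
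\[ h=|V(H)|,\qquad L=\log_2h,\qquad r=\chi(H)-1,\qquad \bar r=\chi(\ov H)-1,\qquad s=\max\{r,\bar r\}.\]
A statement holds for \emph{almost every} $H$ if it holds with high probability (whp) for $H\sim G_{h,1/2}$ as $h\to\infty$. Within such a statement, $H$ is fixed and $n\to\infty$.

\subsection{The typical structure for almost every forbidden graph}

Our first main result covers both random graph models.

\begin{thm}\label{typical}
For almost every $H$, the following holds for all $\eps>0$ and all $p\in(0,1)$ with $|p-1/2|\ge h^{-1/3}$. Let $G$ be either $G_{n,p}[H]$ or a uniformly random $H$-ifree graph on $[n]$ with $\lfloor p\binom n2\rfloor$ edges. Then with probability $1-e^{-\Omega(n^2)}$ there is $G'$ with $|G\triangle G'|\le\eps n^2$ such that $\chi(G')\le r$ if $p<1/2$, and $\chi(\ov{G'})\le\bar r$ if $p>1/2$.
\end{thm}

For $p=1/2$ we find the exact number of parts, which is $s\sim h/2L$, and we describe all but a vanishing proportion of them.

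\begin{thm}\label{uniform}
Almost every $H$ has $\chi_c(H)=s$, so there are $2^{(1-1/s+o(1))\binom n2}$ $H$-ifree graphs on $[n]$. Moreover, for any $\eps>0$, almost all of these graphs have a balanced partition into $s$ parts such that either all but $5h^{0.9}$ parts span at most $\eps n^2$ edges each, or all but $5h^{0.9}$ parts span at most $\eps n^2$ non-edges each.
\end{thm}

The closest structural result that we know of is due to Kang, McDiarmid, Reed and Scott \cite{KMRS}: for almost every $H$, almost every $H$-ifree graph has a clique or independent set of linear size.

\subsection{The extremal igraph problem}

We use the terminology of \cite{KL}. An \emph{igraph} $C$ is a complete graph in which each pair is red, blue or green. We let $\mc G(C)$ be the set of graphs on $V(C)$ in which all red pairs are edges and all blue pairs are non-edges. A \emph{copy} of $H$ in $C$ is an injection $V(H)\to V(C)$ taking edges to red or green pairs and non-edges to blue or green pairs. If there is none then $C$ is \emph{$H$-free}. Red, blue and green pairs have weights $p$, $1-p$ and $1$ respectively. We write $w_p(C)$ for the total weight, and the \emph{$p$-degree} of a vertex is the total weight of the pairs containing it. Finally, $\kappa_p(H)$ is the limit as $n\to\infty$ of the maximum of $w_p(C)/\binom n2$ over $H$-free igraphs on $[n]$.

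Let $B_t(n)$ be the igraph on a balanced partition of $[n]$ into $t$ parts that is blue inside the parts and green between them. Define $R_t(n)$ in the same way with red in place of blue. Then $B_r(n)$ and $R_{\bar r}(n)$ are $H$-free. Our second main result says that one of them is asymptotically optimal.

\begin{thm}\label{turan}
For almost every $H$, the following holds for all $p\in(0,1)$ with $p=1/2$ or $|p-1/2|\ge h^{-2/5}$:
\[\kappa_p(H)=\max\Big\{1-\frac{p}{\chi(H)-1},\ 1-\frac{1-p}{\chi(\ov H)-1}\Big\}.\]
Furthermore, if $p\ne1/2$, then any igraph $C$ on $[n]$ with $o(n^h)$ copies of $H$ and $w_p(C)\ge(\kappa_p(H)-o(1))\binom n2$ differs in $o(n^2)$ pairs from a copy of $B_r(n)$ if $p<1/2$, or of $R_{\bar r}(n)$ if $p>1/2$.
\end{thm}

The edit distance function of the property of being $H$-ifree is $1-\kappa_p(H)$ (see \cite{MT,MR}), so for these $p$ it equals $\min\{p/r,(1-p)/\bar r\}$. For almost every $H$ it was known up to a factor tending to $1$ as $h\to\infty$, by a result of Alon and Stav (see \cite[Proposition 3]{MR}). Martin and Riasanovsky \cite{MR} extended that estimate to a range of edge densities of $H$. Such estimates leave the number of parts uncertain by $o(h/\log h)$, so they do not identify an extremal construction.

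\subsection{Cliques as colour classes}

The formula for $\kappa_p(H)$ would fail for small $p$ if $H$ were not $(\chi(H)-1,1)$-colourable. So we must compare different kinds of partitions of a random graph without losing a single class. This cannot be done by locating each parameter separately, as Heckel and Riordan \cite{HR} showed that $\chi(G_{h,1/2})$ is not concentrated on intervals of length $h^{1/2-\eps}$. The following theorem provides the comparison.

\begin{thm}\label{mixed}
For almost every $H$, the following hold for all integers $a,b,c\ge0$.
\begin{enumerate}[label=(\roman*),nolistsep]
\item If $a+b\ge\chi(H)$ and $a\ge h^{0.9}$ then $H$ is $(a,b)$-colourable.
\item If $a+b\ge\chi(H)-h^{2/3}$ and $a,b\ge h^{0.9}$ then $H$ is $(a,b)$-colourable.
\item If $a+b+c\ge\chi(H)-h^{2/3}$ and $c\ge h^{0.9}$ then $V(H)$ can be partitioned into $a$ independent sets, $b$ cliques and $c$ sets inducing complete bipartite graphs (with possibly empty sides).
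\end{enumerate}
\end{thm}

Part (ii) is related to a problem of Erd\H{o}s and Gimbel on the cochromatic number $\zeta(H)$, the least $a+b$ such that $H$ is $(a,b)$-colourable. Following work of Heckel and of Steiner, Petkov \cite{Pe} proved that $\chi(H)-\zeta(H)\sim h/4L^3$ whp. That theorem concerns the best choice of $(a,b)$, whereas we must also handle the worst.

In Section 2 we collect some tools and deduce Theorems \ref{typical} and \ref{uniform} from the other two theorems. Section 3 deduces Theorem \ref{turan} from Theorem \ref{mixed}. Section 4 reduces Theorem \ref{mixed}, by compression and switching, to a statement about ordinary colourings, which we prove in Section 5. We end with some open problems.

\section{Preliminaries}

We will use two facts about colouring random graphs. Heckel \cite{H} proved that whp
\begin{equation}\label{heckel}
h/\chi(G_{h,1/2})=2L-2\log_2L-2+o(1).
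\end{equation}
Also, let $f$ be a function of a binomial random graph on $[h]$ that changes by at most $1$ when the pairs at one vertex are altered. Then Azuma's inequality gives
\begin{equation}\label{azuma}
\Pb(|f-\E f|\ge t)\le2e^{-t^2/2h}.
\end{equation}

In this section and the next we fix a graph $H$, with $h$ large, such that both $H$ and $\ov H$ satisfy Theorem \ref{mixed}, every clique and independent set has size at most $2L$, and
\[ h/3L\le r,\bar r\le h/L,\qquad |r-\bar r|\le L\sqrt h.\]
Given Theorem \ref{mixed}, almost every $H$ qualifies. Asymptotic notation in these two sections refers to $n\to\infty$.

\subsection{Frames and samples}

A \emph{frame} in an igraph is a collection of disjoint sets of size at least $2L$, called its parts, such that all pairs between different parts are green. Each part is labelled \emph{blue} and has no red pair, or is labelled \emph{red} and has no blue pair. If $H$ is $(a,b)$-colourable, then a frame with $a$ blue and $b$ red parts contains $H$. Put $b_0=\lceil h^{0.9}\rceil$.

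\begin{fact}\label{frames}
We have $\chi_c(H)=s$. An $H$-free igraph has no frame with
\begin{enumerate}[label=(\alph*),nolistsep]
\item $r+1$ parts, at least $b_0$ of them blue, or
\item at least $r+1-h^{2/3}$ parts, at least $b_0$ of them blue and at least $b_0$ red, or
\item $s+1$ parts.
\end{enumerate}
\end{fact}

\begin{proof}
Clearly $\chi_c(H)\ge s$. If $a+b\ge s+1$ then $a\ge b_0$ or $b\ge b_0$, so $H$ is $(a,b)$-colourable by Theorem \ref{mixed}(i) for $H$ or $\ov H$. This gives $\chi_c(H)=s$ and (c). Parts (a) and (b) follow from Theorem \ref{mixed}(i) and (ii).
\end{proof}

Part (a) of the next fact is due to Erd\H{o}s \cite{E}. Part (b) combines the removal lemma \cite{EFR} with Tur\'an's theorem and a theorem of F\"uredi \cite{Fu}: a $K_{t+1}$-free graph with $m$ fewer edges than the Tur\'an graph can be made $t$-partite by deleting at most $m$ edges.

\begin{fact}\label{tools}
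Fix $t$, and let $G$ be a graph on $[n]$.
\begin{enumerate}[label=(\alph*),nolistsep]
\item If $G$ does not contain some fixed complete $(t+1)$-partite graph, then it has $o(n^{t+1})$ copies of $K_{t+1}$.
\item If $G$ has $o(n^{t+1})$ copies of $K_{t+1}$ and $(1-1/t-\rho)n^2/2$ edges, then $\rho\ge-o(1)$, and $G$ can be made $t$-partite by deleting $(\rho+o(1))n^2/2$ edges. If $\rho=o(1)$ then $G$ differs in $o(n^2)$ pairs from a balanced complete $t$-partite graph.
\end{enumerate}
\end{fact}

By Facts \ref{frames}(c) and \ref{tools}(a) and Ramsey's theorem, an $H$-free igraph on $[n]$ has $o(n^{s+1})$ green copies of $K_{s+1}$.

Suppose now that $C$ merely has $o(n^h)$ copies of $H$. A \emph{sample} of $C$ is its restriction to a random set of $m$ vertices, where $m\to\infty$ sufficiently slowly. With probability $1-o(1)$ the sample is $H$-free, and its densities of each colour, and of green cliques of each fixed order, are within $o(1)$ of those of $C$. In particular, $C$ also has $o(n^{s+1})$ green copies of $K_{s+1}$.

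\subsection{Igraph containers}

We need the following consequence of a theorem of Saxton and Thomason \cite[Theorem 2.6]{ST}, which we apply as in \cite{KL}.

\begin{thm}\label{containers}
There is a family $\mc C$ of $2^{o(n^2)}$ igraphs on $[n]$, each with $o(n^h)$ copies of $H$, such that every $H$-ifree graph on $[n]$ lies in $\mc G(C)$ for some $C\in\mc C$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{typical}]
By complementation we may assume $p<1/2$. For the binomial model we only assume $p\le1/2-h^{-2/5}$. Let $p'=\log(1-p)/\log(p(1-p))$. The function $-x\log x+(1-x)\log(1-x)$ is concave on $[0,1/2]$ and vanishes at both ends, which gives $p'\le p$. For any igraph $C$ on $[n]$ we have
\[\Pb(G_{n,p}\in\mc G(C))=(p(1-p))^{\binom n2-w_{p'}(C)}.\]
For $C=B_r(n)$ this is $P:=(1-p)^{n^2/2r+O(n)}$. By Theorem \ref{turan} for $p'$, it is at most $Pe^{-\Omega(n^2)}$ for every $C\in\mc C$ that differs in more than $\eps n^2$ pairs from each copy of $B_r(n)$. Summing over $\mc C$, the probability that $G_{n,p}$ is $H$-ifree but violates the conclusion is at most $Pe^{-\Omega(n^2)}$. The probability that it is $H$-ifree is at least $P$, so the result for $G_{n,p}[H]$ follows.

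Now consider graphs with $m=d\binom n2+O(1)$ edges, where $0<d\le1/2-h^{-1/3}$. Apply the above with $p=dr/(r-1)\le1/2-h^{-2/5}$. Given $G_{n,p}\in\mc G(B_r(n))$, the number of edges is binomial with mean $m+O(n)$. So $G_{n,p}$ is $H$-ifree with exactly $m$ edges with probability at least $Pe^{-o(n^2)}$. All graphs with $m$ edges are equally likely, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
The first statement follows from Fact \ref{frames} and \cite{PS}. Almost every $H$-ifree graph lies in $\mc G(C)$ for some $C\in\mc C$ with at least $(1-1/s-o(1))\binom n2$ green pairs. By Fact \ref{tools}(b), such a $C$ has a balanced partition into $s$ parts with $o(n^2)$ green pairs inside parts and $o(n^2)$ non-green pairs between parts. Call a part \emph{red-rich} if it spans at least $\eps n^2/2$ red pairs, and define \emph{blue-rich} similarly. It suffices to show that there cannot be $4b_0$ parts of each kind.

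Suppose there are, and select $2b_0$ parts of each kind, all distinct. Take an $H$-free sample in which a pair is green exactly when it joins different parts, and the parts keep their relative sizes and colour densities up to $o(1)$. By Fact \ref{tools}(a) and Ramsey's theorem, each selected red-rich part of the sample contains either a red clique of size $\lceil2L\rceil$, or two blue cliques of that size joined by red pairs. If the second alternative occurs $b_0$ times, take a monochromatic clique in every other part; then Theorem \ref{mixed}(iii) gives a copy of $H$. So $b_0$ of these parts contain red cliques. By the same argument for $\ov H$, $b_0$ of the selected blue-rich parts contain blue cliques. Taking a monochromatic clique in every other part contradicts Fact \ref{frames}(b).
\end{proof}

\section{Stability}

Suppose $p<1/2$. If $r\ge\bar r$, then the green graph of an $H$-free igraph has few copies of $K_{r+1}$, and Theorem \ref{turan} follows quickly. If $r<\bar r$, there may be frames with more than $r$ parts, nearly all of them red. The next lemma shows that they do not help. We first find a blue frame of bounded size, then use it to force a large frame with many blue parts, and finally read off the structure by double counting.

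\begin{lemma}\label{stab}
Let $0<p\le1/2-h^{-2/5}$, and let $C$ be an $H$-free igraph on $[n]$ with minimum $p$-degree at least $(1-p/r-o(1))n$. Then the green graph of $C$ can be made $r$-partite by deleting $o(n^2)$ edges.
\end{lemma}

\begin{proof}
If a vertex is in $d$ non-green pairs, of which $d'$ are red, then
\begin{equation}\label{cost}
pd+(1-2p)d'\le(p/r+o(1))n.
\end{equation}
In particular $d\le(1/r+o(1))n$.

\nib{Step 1: a small blue frame.} Let $\rho=h^{-1.49}$, so that $1/r-1/s<\rho/2$. By Fact \ref{tools}(b) there are at least $(1/s-o(1))n^2/2$ non-green pairs, and there is a partition $V_1,\dots,V_s$ with at most $\rho n^2/2$ green pairs inside parts. Comparing with (\ref{cost}), we find that
\begin{itemize}[nolistsep]
\item $\sum_i(|V_i|-n/s)^2\le3\rho n^2$,
\item at most $2\rho n^2$ pairs between parts are non-green,
\item at most $\rho h^{0.4}n^2$ pairs are red.
\end{itemize}
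At least half of the parts contribute at most six times the average to each of these three quantities. As $\rho s\le h^{-0.49}$, each such part $V_i$ satisfies $n/2r\le|V_i|\le(1+h^{-0.24})n/r$ and has red density at most $h^{-0.08}$. Moreover, its vertices have on average at most $h^{-0.4}n/r$ non-green neighbours outside $V_i$.

Take $2b_0$ such parts and choose $\lceil2L\rceil$ random vertices from each. Call a pair of chosen vertices \emph{bad} if it is red and inside a part, or non-green and between parts. The expected number of bad pairs is at most $b_0h^{-0.07}$. The expected number of non-green pairs joining a chosen vertex to a vertex outside its part is at most $b_0h^{-0.3}n/r$. So for some choice these numbers are at most $b_0$ and $b_0h^{-0.24}n/r$ respectively. Discard $b_0$ parts, including one meeting each bad pair. This leaves a frame $F$ with $b_0$ blue parts, whose common green neighbourhood $U_0$ satisfies
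\[ r|U_0|/n\ge r-b_0(1+2h^{-0.24})\ge r-b_0-h^{2/3}/2.\]

\nib{Step 2: a wide frame.} Call a frame \emph{wide} if its parts have a common size $T\to\infty$. We may always shrink them so that $T\le\log\log n$. Say that a vertex \emph{sees} a part if it has at least $\sqrt T$ green neighbours in it. By (\ref{cost}) and double counting, at most $(1/r+o(1))n$ vertices fail to see any given part.

Suppose that $\Omega(n)$ vertices of a set $U$ see every part of a wide frame. Then $n^{1-o(1)}$ of them have the same green neighbourhood in the frame. By Ramsey's theorem we can shrink the old parts and add a new part inside $U$, keeping the frame wide. In particular, this is possible whenever the number of parts is at most $r|U|/n-1$.

Starting from the empty frame, we thus obtain a wide frame in $U_0$ with more than $r-b_0-h^{2/3}/2-1$ parts. Its union with $F$ is a frame, so by Fact \ref{frames}(b) fewer than $b_0$ of its parts are red. Hence more than $b_0$ are blue. Continuing with $U=[n]$, we obtain a wide frame $P_1,\dots,P_r$ with more than $b_0$ blue parts.

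\nib{Step 3: double counting.} Let $W_i$ be the set of vertices that do not see $P_i$. By Fact \ref{frames}(a) the frame cannot be extended, so the $W_i$ cover all but $o(n)$ vertices. Therefore each has size $(1/r+o(1))n$, and only $o(n)$ vertices lie in two of them. By (\ref{cost}), all but $o(Tn)$ of the non-green pairs at $P_i$ go to $W_i$. So after discarding $o(n)$ vertices, the $W_i$ are disjoint from each other and from the frame, and every vertex of $W_i$ has $o(T)$ non-green neighbours in each $P_j$ with $j\ne i$.

Suppose some $W_i$ spans $\Omega(n^2)$ green pairs. Then it contains a frame with two parts of size $\lceil2L\rceil$. Together with its common green neighbourhoods in the $P_j$ with $j\ne i$, this contradicts Fact \ref{frames}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{turan}]
The lower bounds come from $B_r(n)$ and $R_{\bar r}(n)$. An $H$-free igraph has at most $(1-1/s+o(1))\binom n2$ green pairs, which settles $p=1/2$. By symmetry we may now assume $p\le1/2-h^{-2/5}$.

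Let $C$ be $H$-free with $w_p(C)\ge(\kappa_p(H)-o(1))\binom n2$. By the usual deletion of vertices of small degree (see \cite[Subsection 2.3]{KL}), we can remove $o(n)$ vertices so that the minimum $p$-degree is at least $(\kappa_p(H)-o(1))n\ge(1-p/r-o(1))n$. By Lemma \ref{stab}, $C$ has $o(n^{r+1})$ green copies of $K_{r+1}$. By taking a sample, the same holds if $C$ merely has $o(n^h)$ copies of $H$.

Suppose such a $C$ has $x\binom n2$ non-green pairs, of which $y\binom n2$ are red. Then $x\ge1/r-o(1)$ by Fact \ref{tools}(b), whereas
\[ px+(1-2p)y\le1-\kappa_p(H)+o(1)\le p/r+o(1).\]
Hence $\kappa_p(H)=1-p/r$, $x=1/r+o(1)$ and $y=o(1)$. The last statement of Fact \ref{tools}(b) completes the proof.
\end{proof}

\section{Mixed colourings}

From now on $H\sim G_{h,1/2}$, and asymptotic notation refers to $h\to\infty$. We prove Theorem \ref{mixed} by two arguments, according to the number of cliques required.

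\subsection{Preliminaries}

We will work with random graphs $G\sim G_{h,1-q}$, where $1/2\le q\le1/2+h^{-0.1}$. Put
\[\nu_t=h^tq^{\binom t2}/t!\qquad\text{and}\qquad\beta=2/\ln2=2.885\ldots.\]
For $t\le3L$, up to a factor $1+o(1)$, the quantity $\nu_t$ does not depend on $q$ and is the expected number of independent $t$-sets in $G$. Whp $G$ has no independent set larger than $2L$. It is standard (see \cite{H}) that $\nu_t=h^{\alpha_0-t+o(1)}$ for $t=\alpha_0+O(1)$, where $\alpha_0=2L-2\log_2L-1+\beta$.

Let $u$ be the least integer $u\ge L$ with $\binom hu2^{-\binom u2}\le h^{5/4}$. Our claims may be checked along subsequences, so we can assume that
\[\nu_u=h^{1+\theta+o(1)}\quad\text{for a constant }\theta\in[-3/4,1/4].\]
Let $k^*=\lceil\E\chi(H)\rceil$. By (\ref{azuma}), whp $|\chi(H)-k^*|\le L\sqrt h$. By (\ref{heckel}),
\begin{equation}\label{mean}
h/k=u+\theta-\beta+o(1)\quad\text{whenever }|k-k^*|\le h^{0.9}.
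\end{equation}

Note that $u<2L$. For $t<u$, the ratio $\nu_t/\nu_{t+1}=(t+1)q^{-t}/h$ is at most $h$. It is at least $h^{0.1}$ if $t\ge1.1L$, and is $h^{1-o(1)}$ if $t=u-o(L)$. We record the following estimates:
\begin{align}
\nu_{u-i}&=h^{1+\theta+i+o(1+i)}\ \text{ and }\ \nu_{u-i}\le h^{2+i}&&\text{for }0\le i\le L^{2/3},\label{nu}\\
\tbinom ut^2/\nu_t&\le(u^22^{t/2}/h)^t\le h^{-0.4t}&&\text{for }t\le1.1L,\label{small}\\
u^{2(a-t)}/\nu_t&\le h^{-0.09(a-t)}/\nu_a&&\text{for }1.1L\le t\le a\le u.\label{large}
\end{align}

Let $\gamma=0.89$ if $\theta\le0$ and $\gamma=0.69$ if $\theta>0$. Put $\delta=h^{\gamma-1}$ and $b_1=h^{\gamma+0.01}\le h^{0.9}$. We need the following result on ordinary colourings, which is proved in Section 5.

\begin{prop}\label{ordinary}
The following hold whp.
\begin{enumerate}[label=(\alph*),nolistsep]
\item Every colouring of $H$ with $\chi(H)$ colours has at least $h/L^2$ classes of size $u-1$.
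\item $\chi(G_{h,1/2-\delta})\le k^*-h^{\gamma-0.01}$.
\end{enumerate}
\end{prop}

\subsection{Many cliques}

The freedom to make a class either a clique or an independent set is worth at least as much as the freedom to ignore one of its pairs. We make this precise using a standard compression.

\begin{fact}\label{compress}
Let $x$ be a uniformly random binary vector. Let $P_1,\dots,P_N$ be sets of coordinates and let $y_i\in\{0,1\}^{P_i}$. Then $\Pb(x|_{P_i}=y_i\text{ for some }i)\ge\Pb(x|_{P_i}=0\text{ for some }i)$.
\end{fact}

\begin{proof}
Choose a coordinate $e$ and set $y_i(e)=0$ whenever $e\in P_i$. Fix $x$ outside $e$. If one of the events with $e\notin P_i$ holds, then both values of $x(e)$ succeed, before and after the change. Otherwise at most one value succeeds afterwards, and only if some value succeeded before. So the probability does not increase. Repeat this for each $e$.
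\end{proof}

\begin{lemma}\label{many}
Whp parts (ii) and (iii) of Theorem \ref{mixed} hold with $b_1$ in place of $h^{0.9}$.
\end{lemma}

\begin{proof}
Let $F$ contain each pair with probability $2\delta$, independently of each other and of $H$. Then $G=H\sm F\sim G_{h,1/2-\delta}$. By Proposition \ref{ordinary}(b), whp $G$ has a colouring with $j=k^*-\lfloor h^{\gamma-0.01}\rfloor$ classes, each of size at most $2L$. Fix one, depending only on $G$. Given $G$, its non-edges lie in $F$ independently with probability at most $4\delta$. So the expected number of classes containing a pair of $F$ is $O(Lh^\gamma)$, and the expected number containing two is $O(L^3h^{2\gamma-1})$.

Define an \emph{$F$-system} to be a list of $j$ disjoint, possibly empty, sets covering all but $h^{2\gamma-0.99}$ vertices, such that each contains at most one pair of $F$, and at most $b_1$ contain one. Emptying the classes with two pairs of $F$ shows that whp some $F$-system consists of independent sets of $H\sm F$. Fix $F$ for which this has probability at least $1/2$.

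Suppose $a+b=j$ and $a,b\ge b_1$, and condition on $H\cap F$. In each $F$-system, label a set containing a pair of $F$ `clique' if that pair is an edge, and `independent' if it is not. Label the other sets so that exactly $b$ sets are labelled `clique'. Each system now prescribes values for the pairs inside its sets that are not in $F$. By Fact \ref{compress}, with probability at least $1/2$ some system is realised.

Let $f$ be the least number of vertices whose deletion makes $H$ $(a,b)$-colourable. We have shown that $\Pb(f\le h^{2\gamma-0.99})\ge1/2$. By (\ref{azuma}), whp $f\le h^{2\gamma-0.99}+h^{0.51}$ for all such $(a,b)$ simultaneously. A single vertex can serve as a class of any kind, and whp $j+h^{2\gamma-0.99}+h^{0.51}\le\chi(H)-h^{2/3}$. This proves (ii).

The proof of (iii) is the same. Here a set containing a pair of $F$ is required to induce a spanning star through that pair if it is an edge, and to be independent if it is not. In either case we count it among the $c$ complete bipartite graphs.
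\end{proof}

\subsection{Few cliques}

Let $v=u-1$ and $D=h^{\max\{\theta,0\}+0.01}$. Call a graph on $[h]$ \emph{tidy} if every pair lies in at most $D$ cliques of size $v$. Let $N$ be the number of $v$-cliques in $H$. In this subsection $q=1/2$.

\begin{lemma}\label{tidy}
For any fixed $t$ we have $\E[(N+1)^t;\,H\text{ is not tidy}]=O(h^{-4})$.
\end{lemma}

\begin{proof}
Given that a $j$-set is a clique, the expected number of its extensions to a $v$-clique is at most $\nu_v\binom vj/\nu_j$, and $\nu_j\ge1$ for $j\le v$. So given any $m$ cliques of size $v$, the conditional expectation of $N$ is at most $2^{mv+v}\nu_v$. Hence every fixed moment of $N$ is $h^{O(1)}$. By Cauchy--Schwarz, it suffices to show that $H$ is untidy with superpolynomially small probability.

Let $c$ be a large constant. Put $m_2=\lceil Dh^{-0.005}\rceil$ and $m_j=\lceil L\rceil$ for $3\le j<c$. With probability $1-h^{-\Omega(c)}$, none of the following configurations occurs.
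\begin{itemize}[nolistsep]
\item Two $v$-cliques meeting in $j\in[c,v-c]$ vertices. The expected number is at most $\nu_v^2\sum_j\binom vj^2/\nu_j\le h^{5-0.09c}$, by (\ref{small}) and (\ref{large}).
\item A $v$-clique and $c$ further vertices, each with at least $v-c$ neighbours in it. The expected number is at most $\nu_v(hv^c2^{c-v})^c\le h^{3-c}$.
\item A sunflower of $m_j$ $v$-cliques with kernel of size $j\in[2,c)$. The expected number is at most $h^j(h^{2+\theta-j+o(1)})^{m_j}/m_j!$, which is superpolynomially small.
\end{itemize}
Assume this. Then each $v$-clique meets only $L^{O(1)}$ others in at least $c$ vertices. So among the $v$-cliques through a given pair there is a subfamily, containing a proportion $L^{-O(1)}$ of them, whose members meet pairwise in fewer than $c$ vertices. Let $n_j$ be the largest number of its members containing a common $j$-set. Then $n_c\le1$, and by considering a maximal sunflower we have $n_j\le m_jvn_{j+1}$ for $2\le j<c$. So the pair lies in at most $m_2L^{O(1)}\le D$ cliques of size $v$.
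\end{proof}

The next lemma is where we avoid losing a class. There are many ways to turn independent classes into cliques, but few ways to reverse this so as to destroy every partition of the desired kind. Recovering the change from a certificate in the new graph is in the spirit of Park and Pham \cite{PP}.

\begin{lemma}\label{few}
Whp $H$ is $(\chi(H)-b,b)$-colourable for all $0\le b\le b_1$.
\end{lemma}

\begin{proof}
Fix $j$ with $|j-k^*|\le h^{0.51}$. A \emph{$b$-partition} of a graph on $[h]$ is a partition into $j$ classes, at least $h/L^2$ of them of size $v$, such that $b$ classes are $v$-cliques and the rest are independent. Let $\mc A_b$ be the set of graphs with a $b$-partition, and fix one such partition for each of them. Let $t=10^5$. We will show that
\begin{equation}\label{gap}
\Pb(\mc A_{b-1}\sm\mc A_b)=O(h^{-0.7})\ \text{ for }1\le b\le t,\qquad
\Pb(\mc A_{b-t}\sm\mc A_b)=O(h^{-4})\ \text{ for }t<b\le b_1.
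\end{equation}
These bounds sum to $o(1)$ over all $j$ and $b$. By Proposition \ref{ordinary}(a), whp $H\in\mc A_0$ for $j=\chi(H)$, so the lemma will follow.

For a set $J$ of disjoint independent $v$-sets of $H$, let $H_J$ be obtained by making each of them a clique. By Lemma \ref{tidy}, we may ignore those $H$ for which some $H_J$ with $|J|\le t$ is untidy.

Call a $v$-clique of a graph in $\mc A_b$ \emph{visible} if it shares a pair with one of the $b$ cliques of the fixed partition. A tidy graph in $\mc A_b$ has at most $h^3$ cliques of size $v$, of which at most $X:=bv^2D\le h^{0.97}$ are visible. Deleting the edges of invisible cliques leaves the fixed partition valid. Therefore, if $H_J\in\mc A_b$, then
\begin{equation}\label{visible}
H_{J'}\in\mc A_b\text{ for every }J'\sub J\text{ that contains all members of }J\text{ visible in }H_J.
\end{equation}
Let $m=\lfloor h^{0.99}\rfloor$. Any $b'$-partition with $b'\le b_1$ has at least $m$ independent classes of size $v$.

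Suppose first that $b\le t$ and $H\in\mc A_{b-1}\sm\mc A_b$. There are at least $m$ sets $I$ with $H_{\{I\}}\in\mc A_b$, and by (\ref{visible}) each such $I$ is visible in $H_{\{I\}}$. So any graph arises from at most $X$ pairs $(H,I)$. All graphs on $[h]$ are equally likely, so these $H$ have total probability at most $X/m\le h^{-0.7}$.

Now suppose that $b>t$ and $H\in\mc A_{b-t}\sm\mc A_b$. Fix $m$ independent $v$-classes of a $(b-t)$-partition of $H$. Then $H_J\in\mc A_b$ for every set $J$ of $t$ of these classes. Call $J$ \emph{homogeneous} if, for $J'\sub J$, whether $H_{J'}\in\mc A_b$ depends only on $|J'|$. Its \emph{index} is the largest $|J'|$ with $H_{J'}\notin\mc A_b$, which lies in $[0,t-1]$. By Ramsey's theorem and averaging, there are $\Omega(m^t)$ homogeneous sets of some common index $i$. We treat the graphs $H$ with each value of $i$ separately.

\nib{Case 1: $i\ge200$.} These sets have $\Omega(m^{i+1})$ distinct subsets $J'$ of size $i+1$. Each has $H_{J'}\in\mc A_b$, and by (\ref{visible}) all members of $J'$ are visible in $H_{J'}$. So any graph arises from at most $X^{i+1}$ pairs $(H,J')$. The probability is therefore $O((X/m)^{i+1})=O(h^{-4})$.

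\nib{Case 2: $i<200$.} We recover $J$ from $H_J$ by emptying its members one at a time. While more than $i$ remain, the current graph is in $\mc A_b$. As $H\notin\mc A_b$, one of the remaining members is then visible, by (\ref{visible}). So any graph arises from at most $X^{t-i}h^{3i}$ pairs $(H,J)$. The probability is therefore $O(h^{-0.02(t-i)+3i})=O(h^{-4})$. This proves (\ref{gap}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Lemma \ref{many} gives (ii) and (iii). For (i) we may assume $a\le\chi(H)$ and $b=\chi(H)-a$. Apply Lemma \ref{few} if $b\le b_1$, and Lemma \ref{many} otherwise.
\end{proof}

\section{Ordinary colourings}

It remains to prove Proposition \ref{ordinary}. We use the second moment method, splitting overlaps into three ranges as in Heckel \cite{H} and Heckel and Panagiotou \cite{HP}, and then apply concentration as in Frieze \cite{Fr}. For some $h$, the number of ways to pack the largest independent sets is typically far from its mean. Petkov \cite{Pe} accounts for this by a correction term, with error $o(h/L^3)$ in the number of colours. We need a power saving, which we obtain by leaving the number of packings unevaluated.

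\subsection{A first moment that depends on the graph}

Let $|k-k^*|\le h^{0.9}$ and $0\le l\le h/10L$. Let $M_l(G)$ be the number of collections of $l$ disjoint independent $u$-sets in $G$. Let $Y_l=Y_l(k,q)$ be the expected number of partitions of a given set of $h-lu$ vertices of $G_{h,1-q}$ into $k-l$ independent sets with sizes in $[1,u-1]$. Define
\[\Psi(G)=\Psi_{k,q}(G)=\max_{0\le l\le h/10L}M_l(G)\,Y_l.\]
Adding edges cannot increase $\Psi$. The \emph{profile} of a partition lists the numbers $k_i$ of its classes of size $u-i$.

Let $\pi$ be the distribution on $\{1,\dots,u-1\}$ with $\pi_{i+1}/\pi_i=\lambda(1-i/u)q^i$, where $\lambda$ is chosen so that its mean is
\begin{equation}\label{pimean}
\frac{ku-h}{k-l}=\frac{\beta-\theta+o(1)}{1-l/k}.
\end{equation}
Here we used (\ref{mean}). This mean lies in $[2,5]$, so $\lambda$ is bounded away from $0$ and $\infty$.

\begin{lemma}\label{profile}
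\begin{enumerate}[label=(\alph*),nolistsep]
\item There is a profile with $k_i=(k-l)\pi_i+O(L^2)$ for all $i\ge1$ that contributes at least $e^{-L^3}Y_l$ to $Y_l$. It satisfies $\sum_ik_i4^i=O(k)$, and $k_i=0$ for $i>L^{2/3}$.
\item The profiles with $k_1<h/L^2$ contribute at most $e^{-\Omega(k)}Y_l$.
\item Changing $k$ or $l$ by $1$ changes $Y_l$ by a factor of at most $K:=e^{L^4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A profile must satisfy $\sum k_i=k-l$ and $\sum ik_i=ku-h$. It then contributes
\begin{equation}\label{contrib}
(h-lu)!\prod_{i\ge1}\frac1{k_i!}\Big(\frac{q^{\binom{u-i}2}}{(u-i)!}\Big)^{k_i}.
\end{equation}
This is proportional to the probability that $k-l$ independent samples from $\pi$ have frequencies $(k_i)$.

Take $k_i=\lfloor(k-l)\pi_i\rfloor$ for $i\ge3$, and solve the two constraints for $k_1$ and $k_2$. The solutions are integers within $O(L^2)$ of $(k-l)\pi_1$ and $(k-l)\pi_2$, which are both $\Theta(k)$. The probability of these frequencies is at least
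\[(k+1)^{-u}\exp\Big(-\sum_ik_i\ln\frac{k_i}{(k-l)\pi_i}\Big)\ge e^{-O(L^2)}.\]
As $\pi_i\le\lambda^{i-1}q^{\binom i2}$, this gives (a). Part (b) now follows from Chernoff's bound. For (c), altering $k_1$ and $k_2$ in this profile by $O(L)$ gives a valid profile for the new parameters, and changes (\ref{contrib}) by a factor $e^{O(L^3)}$.
\end{proof}

The main lemma says that a large value of $\Psi$ almost guarantees a $k$-colouring.

\begin{lemma}\label{key}
Let $G\sim G_{h,1-q}$, and suppose that $\Pb(\Psi_{k,q}(G)\ge\exp(h^{0.65}))$ is bounded away from $0$. Then whp $\chi(G)\le k+h^{\gamma-0.012}$.
\end{lemma}

We first deduce the proposition. If $l/k\to x$, then Stirling's formula and $k\ln h\sim h/\beta$ give
\begin{equation}\label{packing}
h^{-1}\ln\E M_l=\theta x/\beta-x-(1-x)\ln(1-x)+o(1)\le\theta x/\beta-x^2/2+o(1).
\end{equation}
For a partition $\sigma$ with classes of size at most $u$, let $\sigma_0$ consist of its classes of size $u$, and let $\sigma_1$ consist of the others, which we call \emph{lower} classes. A collection of classes is \emph{proper} if they are all independent.

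\begin{proof}[Proof of Proposition \ref{ordinary}]
Whp $H$ has at most $h^{0.3}$ independent sets larger than $u$. By (\ref{packing}) with $x=1/5$, whp it has at most $h/10L$ disjoint independent $u$-sets. Take an optimal colouring, and reduce each class larger than $u$ to size $u$ by splitting off singletons. Whp the result is a proper partition $\sigma$ with $k$ classes, $l$ of them of size $u$, where $|k-k^*|\le h^{0.51}$ and $l\le h/10L$. The classes of size $u-1$ are unchanged.

Fix such $k$ and $l$, and let $\psi>0$. By Harris's inequality, applied conditionally on $\sigma_0$ being proper,
\[\sum_\sigma\Pb(\sigma\text{ proper},\Psi\le\psi)\le\sum_\sigma\Pb(\sigma_0\text{ proper},\Psi\le\psi)\,\Pb(\sigma_1\text{ proper})=Y_l\,\E[M_l;\Psi\le\psi]\le\psi.\]
By Lemma \ref{profile}(b), the sum over those $\sigma$ with $k_1<h/L^2$ is at most $e^{-\Omega(k)}\psi$. Now sum over $k$ and $l$. We find that whp $\Psi_{k,1/2}(H)\ge h^{-3}$ for some $k$ with $|k-k^*|\le h^{0.51}$. Also, whp either (a) holds or $\Psi_{k,1/2}(H)\ge e^{\Omega(k)}$ for some such $k$.

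Let $k^-=k^*-\lceil2h^{\gamma-0.01}\rceil$. By Lemma \ref{profile}(c), replacing $k$ by $k^-$ changes $\Psi$ by a factor $\exp(o(h^\gamma))$. If (a) failed with probability bounded away from $0$ along a subsequence, then Lemma \ref{key} for $k^-$ would give $\chi(H)\le k^*-h^{\gamma-0.01}$ whp, contradicting (\ref{azuma}).

For (b), let $q=1/2+\delta$ and couple $G\sim G_{h,1-q}$ so that $G\sub H$. Every partition counted by $Y_l$ has at least $h$ pairs inside its classes. Hence whp
\[\Psi_{k^-,q}(G)\ge(1+2\delta)^h\,\Psi_{k^-,1/2}(H)\ge\exp(h^\gamma),\]
and Lemma \ref{key} applies.
\end{proof}

\subsection{Overlaps}

Write $\ovl(\sigma,\sigma')$ for the number of pairs lying inside a class of $\sigma$ and inside a class of $\sigma'$. A \emph{cell} is a set $A\cap B$ with $A\in\sigma$ and $B\in\sigma'$. It is \emph{large} if it has more than $1.1L$ vertices. A class of size at most $u$ contains at most one large cell. The \emph{skeleton} is the set of triples $(A,B,|A\cap B|)$ for the large cells, where $B$ is recorded only by its label. We write $(w)_R$ for the falling factorial.

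\begin{lemma}\label{overlap}
Let $\sigma$ be a partition of a set of size $w\le h$ into classes of size at most $u$. Let $\sigma'$ be a uniformly random partition of the same set into labelled classes of prescribed sizes at most $u$. Then for any possible skeleton $S$, with cells of total size $R$,
\[\E\big[q^{-\ovl(\sigma,\sigma')};\text{ the skeleton is }S\big]\le\Gamma\,\frac{h^R}{(w)_R}\prod_{(A,B,t)\in S}\frac{\binom{|A|}t\binom{|B|}t}{\nu_t},\]
where $\Gamma=\exp(L^3)$ if $w-R\ge h^{0.6}$, and $\Gamma=\exp(Lh^{0.6})$ otherwise.
\end{lemma}

\begin{proof}
There are $\prod\binom{|A|}t$ choices for the large cells. They lie in the specified classes of $\sigma'$ with probability $\prod(|B|)_t/(w)_R$, and their pairs contribute $\prod q^{-\binom t2}$. This accounts for everything except $\Gamma$.

The other $z=w-R$ vertices are assigned uniformly to the remaining places, and must form cells of size at most $1.1L$. These cells contain at most $Lz$ pairs, which suffices if $z<h^{0.6}$. Otherwise, let $z_A$ and $z_B$ be the remaining class sizes. Sum over the choices for the cells of size at least $2$, using $(z)_j\ge(z/e)^j$. This bounds their contribution by
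\[\prod_{A,B}\Big(1+\sum_{2\le t\le1.1L}(ez_Az_B2^{t/2}/z)^t\Big)\le\exp\Big(\frac{z^2}{u^2}\sum_{2\le t\le1.1L}(eu^22^{t/2}/z)^t\Big).\]
In the exponent, the term $t=2$ is $O(L^2)$. The others sum to $o(1)$, as $2^{t/2}\le z^{11/12}$.
\end{proof}

\subsection{Proof of Lemma \ref{key}}

As $\Psi\le h^h$, by the pigeonhole principle we can fix $l$ and $\psi\ge\exp(h^{0.65})$ such that
\begin{equation}\label{pigeon}
\Pb(\psi\le M_lY_l=\Psi\le2\psi)\ge h^{-3}.
\end{equation}
Let $(k_i)_{i\ge1}$ be the profile in Lemma \ref{profile}(a), let $Y$ be its contribution to $Y_l$, and put $k_0=l$. Below, $\sigma$ and $\sigma'$ range over the partitions of $[h]$ with profile $(k_i)_{i\ge0}$. Let $Z$ be the number of proper ones, and put
\[\psi^+=\psi\exp(h^{0.3}),\qquad Z'=Z\cdot 1_{\Psi\le\psi^+}.\]
We will show that
\begin{equation}\label{goal}
\E Z'^2\le\exp(h^{2\gamma-1.025})\,(\E Z')^2.
\end{equation}
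Then $\Pb(\chi(G)\le k)\ge\exp(-h^{2\gamma-1.025})$ by Cauchy--Schwarz, and the lemma follows from (\ref{azuma}).

\nib{Step 1: partial colourings.} Passing to a subsequence, we may assume that $\lambda$ converges and that $k_i/k\to x_i$ for each $i$. Then $\sum x_i=1$ and $\sum(\theta+i)x_i=\beta$. For a non-negative sequence $y$ with $|y|=\sum y_i\le1$, let
\[\phi(y)=\beta^{-1}\sum_i(\theta+i)y_i-|y|-(1-|y|)\ln(1-|y|).\]
Suppose $\mc S\sub\sigma$ has $y_ik$ classes of size $u-i$ for each $i$, and covers $R$ vertices. By (\ref{nu}) and Stirling's formula,
\begin{equation}\label{rate}
\frac{(h)_R}{h^R}\prod_{A\in\mc S}\frac{\nu_{|A|}}k=\exp(h\phi(y)+o(h)).
\end{equation}
Since $\phi(x)=0$ and $k^k/\prod k_i!\le(eu)^k=e^{o(h)}$, we obtain
\begin{equation}\label{EZ}
\E Z=\frac{h!}{h^h}\cdot\frac{\prod_{A\in\sigma}\nu_{|A|}}{\prod_ik_i!}\le e^{o(h)}.
\end{equation}
Let $x^{(j)}=(x_0,\dots,x_j,0,\dots)$. By (\ref{pigeon}) we have $\E M_l\ge h^{-3}$, so (\ref{packing}) gives
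\begin{equation}\label{x0}
\phi(x^{(0)})\ge0\qquad\text{and}\qquad x_0\le\max\{\theta,0\}\ln2.
\end{equation}

\nib{Claim.} If $0\le y\le x$ then $\phi(y)>0$, unless $y=x$ or $y_i=0$ for all $i\ge1$.

\nib{Proof of Claim.} Let $I\ge1$ have the limit of the distributions $\pi$, so that $\Pb(I=i+1)/\Pb(I=i)=\lambda2^{-i}$. Its mean $m(\lambda)$ is increasing in $\lambda$, and summing the series gives $m(9)=3.68\ldots$ and $m(9/2)<2.77$. By (\ref{pimean}) and (\ref{x0}),
\[m(\lambda)=\frac{\beta-\theta}{1-x_0}\le\max\Big\{\beta+\frac34,\ \frac{\beta}{1-(\ln2)/4}\Big\}<3.64,\]
so $\lambda<9$. Hence for $j\ge1$ we have $e_j:=\E[I-j\mid I>j]=m(\lambda2^{-j})<m(9/2)<\beta$.

Put $t_j=\sum_{i>j}x_i$. Then $\phi(x^{(j)})=t_jg_j$, where $g_j=1-\ln t_j-(\theta+\E[I\mid I>j])/\beta$. Writing $p_j=\Pb(I=j\mid I\ge j)$, for $j\ge1$ we have
\[g_j-g_{j-1}=-\ln(1-p_j)-p_je_j/\beta>0.\]
As $g_0\ge0$, this shows that $\phi(x^{(j)})>0$ for all $j\ge1$.

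For given $|y|$, the function $\phi$ is uniquely minimised by filling the coordinates in increasing order. Such sequences lie on the segments joining consecutive terms of $0,x^{(0)},x^{(1)},\dots$, and $\phi$ is concave on each segment. So the minimum is non-negative for $|y|\le x_0$ and positive for $x_0<|y|<1$. This proves the claim.

\nib{Step 2: the first moment.} Fix $\sigma$, and condition on $\sigma_0$ being proper in $G$. Let $G^-$ be obtained from $G$ by deleting all edges inside the lower classes. It is distributed as $G$ conditioned on $\sigma$ being proper. Let $N$ count the independent $u$-sets of $G^-$ that meet some lower class in at least two vertices. Such a set meets every class in at most $u-1$ vertices. Summing over its intersections of size at least $2$ with the classes of $\sigma$ gives $\E N\le\nu_u(e^\xi-1)$, where by (\ref{small}) and (\ref{large})
\[\xi=2k\sum_{t=2}^{u-1}\tbinom ut^2/\nu_t\le h^{-1+o(1)}+h^{-1-\theta+o(1)}.\]
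So $\E N\le h^{1/4+o(1)}$.

Now $N$ is a decreasing function of $G$, and $\{\Psi(G)\le2\psi\}$ is an increasing event. By the inequalities of Harris and Markov, given this event we have $N\le h^{0.26}$ with probability at least $1/2$. Every independent $u$-set of $G^-$ is independent in $G$ or counted by $N$, so $M_j(G^-)\le\sum_i\binom NiM_{j-i}(G)$ for all $j$. If $\Psi(G)\le2\psi$ and $N\le h^{0.26}$, then Lemma \ref{profile}(c) gives $\Psi(G^-)\le(1+K)^N\Psi(G)\le\psi^+$. Summing over $\sigma$ and using (\ref{pigeon}),
\begin{equation}\label{first}
\E Z'\ge\tfrac12Y\,\E[M_l;\Psi\le2\psi]\ge\psi e^{-2L^3}.
\end{equation}

\nib{Step 3: the second moment.} We have $\E Z'^2=\sum_{\sigma,\sigma'}\Pb(\sigma,\sigma'\text{ proper},\Psi\le\psi^+)$. Fix a small constant $\eta>0$. Call $(\sigma,\sigma')$ \emph{far} if in each partition at most $\eta k$ lower classes contain a large cell. Call it \emph{near} if there are more than $(1-\eta)k$ large cells, and \emph{intermediate} if it is neither far nor near.

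\nib{Far pairs.} Let $e_1$ be the number of pairs inside the lower classes of a partition. By Harris's inequality, each term is at most
\[\Pb(\sigma_0,\sigma'_0\text{ proper},\Psi\le\psi^+)\cdot q^{e_1-\ovl(\sigma'_0,\sigma_1)}\cdot q^{e_1-\ovl(\sigma,\sigma'_1)}.\]
We sum the last factor over $\sigma'_1$, and then the middle factor over $\sigma_1$. Each sum is over partitions of a fixed set of size $w=h-lu$ that have at most $\eta k$ large cells with a fixed partition of that set. (The fixed partition is obtained by restriction, adding singletons if necessary.) Here $w-R\ge(1-x_0-3\eta)h$, and all cells have size at most $u-1$. So by Lemma \ref{overlap} and (\ref{large}), each sum is at most $YQ$, where
\[\ln Q=L^3+k^2(1-x_0-3\eta)^{-2L}\sum_{1.1L<t\le u-1}\tbinom ut^2/\nu_t\le L^3+h^{-\theta-\beta\ln(1-x_0-3\eta)+o(1)}.\]
By (\ref{x0}), the quantity $-\theta-\beta\ln(1-x_0)$ is at most $0.75$ if $\theta\le0$. If $\theta>0$, it is at most $-\frac14-\beta\ln(1-\frac{\ln2}4)<0.3$. The corresponding values of $2\gamma-1.025$ are $0.755$ and $0.355$. So for small $\eta$, using (\ref{first}), the far pairs contribute at most
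\[Q^2Y^2\,\E[M_l^2;\Psi\le\psi^+]\le(Q\psi^+)^2\le\exp(o(h^{2\gamma-1.025}))(\E Z')^2.\]

\nib{Intermediate pairs.} Here we drop the condition on $\Psi$, and use $\Pb(\sigma,\sigma'\text{ proper})=\Pb(\sigma\text{ proper})^2q^{-\ovl(\sigma,\sigma')}$. Let $\mc S$ be the set of classes of $\sigma$ containing a large cell. Then $|\mc S|\le(1-\eta)k$. By symmetry, at the cost of a factor $2$, we may assume that $\mc S$ has more than $\eta k$ lower classes. By the Claim, compactness and the tail bound in Lemma \ref{profile}(a), the sequence $y$ corresponding to $\mc S$ has $\phi(y)=\Omega(1)$, uniformly in $\mc S$.

For $A\in\mc S$ of size $u-i$, (\ref{large}) gives $\sum_{B,t}\binom{|A|}t\binom{|B|}t/\nu_t\le2u^ik/\nu_{|A|}$. The factors $2u^i$ have product $e^{o(h)}$, and $h^R/(h)_R$ is increasing in $R$. So by Lemma \ref{overlap} and (\ref{rate}), the skeletons with a given $\mc S$ contribute at most $\exp(-h\phi(y)+o(h))$ to $\E q^{-\ovl(\sigma,\sigma')}$. There are at most $2^k=e^{o(h)}$ choices of $\mc S$. By (\ref{EZ}), the intermediate pairs contribute at most $(\E Z)^2e^{-\Omega(h)}\le1$.

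\nib{Near pairs.} Fix $\sigma$. By Harris's inequality and symmetry, the near pairs contribute at most $\Lambda\,\E Z'$, where
\[\Lambda=\sum_{\sigma'\text{ near }\sigma}\Pb(\sigma'\text{ proper}\mid\sigma\text{ proper})=\E Z\cdot\E[q^{-\ovl(\sigma,\sigma')};\text{ near}].\]
Call a class \emph{matched} if it contains a large cell. By (\ref{EZ}) and Lemma \ref{overlap}, a skeleton $S$ contributes to $\Lambda$ at most
\[\frac{\Gamma}{\prod_ik_i!}\cdot\frac{(h-R)!}{h^{h-R}}\prod_{(A,B,t)\in S}g(|A|,|B|,t)\prod_{A\text{ unmatched}}\nu_{|A|}^{1/2},\qquad\text{where }\ g(a,b,t)=\binom at\binom bt\frac{\sqrt{\nu_a\nu_b}}{\nu_t}.\]
The last product is over the unmatched classes of both partitions; say there are $d<\eta k$ in each.

We have $g(a,a,a)=1$. All other values of $g$ are at most $h^{-1/2+o(1)}$, by the estimates for $\nu_t/\nu_{t+1}$ and because $a,b\ge u-L^{2/3}$. So $\sum_{b,t}g(a,b,t)\le1+h^{-0.4}$. Once we know the matched classes $A$ of $\sigma$, and the pair $(|B|,t)$ for each, there are at most $\prod k_i!$ choices of $S$.

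Suppose $d\ge1$. There are at most $h^d$ choices for the unmatched classes of $\sigma$. As $h-R\ge dL$ and $j!/h^j$ is non-increasing for $j\le h$, we have $(h-R)!/h^{h-R}\le(d/k)^{dL}$. Choose a constant $C_0$ with $\sum k_i4^i\le C_0k$. By Jensen's inequality, the average $\bar\imath$ of $u-|A|$ over any $d$ classes of one partition satisfies $2^{\bar\imath}\le(C_0k/d)^{1/2}$. So by (\ref{nu}) the last product is at most $h^{2d}(C_0k/d)^{dL/2}$. Altogether, for small $\eta$,
\[\Lambda\le\exp(Lh^{0.6})\,(1+h^{-0.4})^k\Big(1+\sum_{1\le d<\eta k}\big(8\sqrt{C_0d/k}\big)^{dL}\Big)\le\exp(h^{0.61}).\]
By (\ref{first}) we have $\Lambda\le\E Z'$, so the near pairs contribute at most $(\E Z')^2$.

\medskip
Adding the three contributions gives (\ref{goal}). This proves Lemma \ref{key}, and so completes the proofs of all our theorems. \qed

\section{Concluding remarks}

Theorems \ref{typical} and \ref{turan} exclude a shrinking window around $1/2$. One side of it is unnecessary. If $r\ge\bar r$, then Lemma \ref{stab} holds for all $p<1/2$, by Facts \ref{frames}(c) and \ref{tools}, and so Theorem \ref{turan} extends to these $p$. We expect the other side to be a real exception. A first moment heuristic suggests that $H$ is typically not $(\chi(H)-2,1)$-colourable. In that case, if $r>\bar r$, recolouring one part of $B_r(n)$ red would beat both constructions for $p$ just above $1/2$. It would be interesting to find the extremal igraphs in this window, as they determine the maximum of the edit distance function. A related problem is to describe the exceptional parts in Theorem \ref{uniform}.

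Secondly, one may ask how many edges must really be changed in Theorem \ref{typical}. We expect that for almost every $H$ the answer is $n^{2-\Theta(1/\log h)}$, so that `close to $r$-partite' cannot be strengthened to `$r$-partite'. We have not proved this.

Finally, both arguments in Section 4 use the fact that a given set is as likely to be a clique of $H$ as to be independent. If $H\sim G_{h,\rho}$ with $\rho<1/2$, then its cliques are smaller than typical colour classes by a constant factor, and we do not expect the exact formula to hold whp. What is the typical structure of $G_{n,p}[H]$ in that case?

\begin{thebibliography}{99}
\bibitem{ABBM} N. Alon, J. Balogh, B. Bollob\'as and R. Morris, The structure of almost all graphs in a hereditary property, \emph{J. Combin. Theory Ser. B} 101 (2011).
\bibitem{BT} B. Bollob\'as and A. Thomason, The structure of hereditary properties and colourings of random graphs, \emph{Combinatorica} 20 (2000).
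\bibitem{E} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964).
\bibitem{EFR} P. Erd\H{o}s, P. Frankl and V. R\"odl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, \emph{Graphs Combin.} 2 (1986).
\bibitem{Fr} A. Frieze, On the independence number of random graphs, \emph{Discrete Math.} 81 (1990).
\bibitem{Fu} Z. F\"uredi, A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity, \emph{J. Combin. Theory Ser. B} 115 (2015).
\bibitem{H} A. Heckel, The chromatic number of dense random graphs, \emph{Random Structures Algorithms} 53 (2018); arXiv:1603.04836.
\bibitem{HP} A. Heckel and K. Panagiotou, Colouring random graphs: tame colourings, arXiv:2306.07253.
\bibitem{HR} A. Heckel and O. Riordan, How does the chromatic number of a random graph vary?, \emph{J. London Math. Soc.} 108 (2023).
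\bibitem{KMRS} R. Kang, C. McDiarmid, B. Reed and A. Scott, For most graphs $H$, most $H$-free graphs have a linear homogeneous set, \emph{Random Structures Algorithms} 45 (2014).
\bibitem{KL} P. Keevash and W. Lochet, The structure of typical eye-free graphs and a Tur\'an-type result for two weighted colours, \emph{Combin. Probab. Comput.} 26 (2017).
\bibitem{MT} E. Marchant and A. Thomason, Extremal graphs and multigraphs with two weighted colours, in \emph{Fete of Combinatorics and Computer Science}, Springer, 2010.
\bibitem{MR} R. Martin and A. Riasanovsky, On the edit distance function of the random graph, arXiv:2007.08409.
\bibitem{PP} J. Park and H. T. Pham, A proof of the Kahn--Kalai conjecture, \emph{J. Amer. Math. Soc.} 37 (2024).
\bibitem{Pe} S. Petkov, A full-sequence quantitative gap between the chromatic and cochromatic numbers of a random graph, arXiv:2608.30604.
\bibitem{vdP} S. van der Poel, Excluding an induced star in dense random graphs, arXiv:2606.22661.
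\bibitem{PS} H. J. Pr\"omel and A. Steger, Excluding induced subgraphs III: a general asymptotic, \emph{Random Structures Algorithms} 3 (1992).
\bibitem{ST} D. Saxton and A. Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015).
\end{thebibliography}

\end{document}
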